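\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\title{On the Complexity of Equivalence for Strongly Deterministic
  Regular Expressions with Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\def\qed{\hspace*{\fill} $\Box$\par\medskip}
\newenvironment{proof}{\noindent{\it Proof. }}{\qed}
\newenvironment{proofof}[1]{\noindent{\it Proof of #1. }}{\qed}

\newcommand{\eps}{\varepsilon}
\newcommand{\fst}{\mathrm{first}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
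\newcommand{\HH}{\mathcal{H}}
\newcommand{\Split}{\textsc{Split}}
\newcommand{\Same}{\textsc{Same}}
\newcommand{\Equal}{\textsc{Equal}}
\newcommand{\Expand}{\textsc{Expand}}

\begin{document}
\maketitle

\begin{abstract}
We consider regular expressions with a counting operator $r^{n,m}$,
whose bounds are written in binary, and ask when two of them define
the same language. For strongly deterministic expressions, Gelade,
Gyssens and Martens placed this problem in PSPACE. We prove the
following.
\begin{itemize}
\item[$\bullet$] Equivalence of strongly deterministic regular
  expressions with counting is decidable in deterministic polynomial
  time. The alphabet is part of the input and counting can be nested
  to any depth.
\item[$\bullet$] The same holds in the presence of recursion, namely
  for LL(1) grammars whose rules contain repetition bounds in binary.
\item[$\bullet$] The reason is that equivalent expressions must run
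  their large counters in lockstep. As a result, all optional
  repetitions can be given polynomially small bounds without changing
  the answer. The remaining problem is solved by taking left partial
  derivatives of noncommutative power series.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec-intro}

Let $\Sigma$ be a finite alphabet. \emph{Regular expressions with
  counting} are built from $\eps$ and the letters of $\Sigma$ by union
$r+t$, concatenation $rt$, and the \emph{iterator} $r^{n,m}$, where
$0\le n\le m\le\infty$, $n$ is finite and $m\ge1$. The iterator defines
the language
\[
L(r^{n,m})=\bigcup_{n\le i\le m}L(r)^i,
\]
so $r^{0,\infty}$ is the Kleene star. The bounds are given in binary.
As usual we assume that $n=0$ whenever $\eps\in L(r)$, which does not
change the language.

To \emph{annotate} an expression, give distinct subscripts to its
occurrences of letters, and replace its $i$th iterator $r^{n,m}$ by
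$([_i\,r\,]_i)^{n,m}$, where $[_i$ and $]_i$ are new symbols. A word of
the annotated expression is \emph{valid} if it has no factor
$[_i\,]_i$. The expression is \emph{strongly deterministic}
\cite{GGM12} if the following holds: whenever two valid words begin
with $u\,g\,a_i$ and $u\,g'a_j$, where $g,g'$ are strings of brackets
and $a_i,a_j$ are copies of the same letter, we have $g=g'$ and $i=j$.
Thus the next input letter determines both the position to be matched
and the iterations to be closed and opened on the way. \emph{Weak}
determinism only asks that the position be determined. For example,
$(a^{2,2}b^{0,5})^{3,\infty}$ is strongly deterministic, while
$(a^{1,2})^{3,4}$ is only weakly deterministic.

This paper is about the cost of deciding whether two strongly
deterministic expressions define the same language.

\subsection*{The Equivalence Problem}

Deterministic expressions describe the content models of XML schemas,
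and testing their equivalence is the basic step in comparing two
schemas. Without counting, a deterministic expression yields a
deterministic automaton of polynomial size \cite{BW98}, and the test is
easy. With counting and without determinism, equivalence is
EXPSPACE-complete \cite{MS72,GMN09}. Kilpel\"ainen \cite{Kil} showed
that inclusion is NP-hard even for weakly deterministic expressions.

Gelade, Gyssens and Martens \cite{GGM12} translated strongly
deterministic expressions into deterministic automata with counters,
and obtained a PSPACE upper bound for their equivalence problem. Its
exact complexity was left undetermined, and we know of no better
published bound.

There are two sources of difficulty. The automata have exponentially
many configurations, even when all bounds are $2$, because iterators
can be nested. Also, equivalent expressions need not count in the same
way, as the identities
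\[
(ab)^{n,n}a=a(ba)^{n,n}\qquad\textrm{and}\qquad
a^{0,m+1}b=b+a\,a^{0,m}b
\]
show.

\subsection*{Equivalence of Deterministic Grammars}

An exact repetition $r^{n,n}$ can be written with $O(\log n)$ grammar
rules, so it is natural to turn to grammars. Korenjak and Hopcroft
\cite{KH66} proved that equivalence of \emph{simple} grammars is
decidable, and Hirshfeld, Jerrum and Moller \cite{HJM96} gave a
polynomial-time algorithm; see also \cite{BCFR06}. These algorithms use
the fact that the languages involved are prefix codes, which factor
uniquely. Equivalence is also decidable for LL($k$) grammars
\cite{RS70,OP77}, but these papers give no polynomial bound.

Expressions with counting do not translate into simple grammars. An
optional repetition $r^{0,m}$ can be left after any iteration, and its
usual grammar has $m$ nonterminals. Moreover, once factors can contain
the empty word, unique factorization is lost. If $B=1+bD$ and $D=1+dB$
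are the languages of alternating words, where $1$ denotes the empty
word, then
\[
(1+d)\,B=(1+b)\,D .
\]
Both products can be parsed deterministically, but neither left factor
is obtained from the other by appending a language.\\

\noindent\textbf{Our Results}\\

An \emph{LL(1) grammar with counting} is a context-free grammar whose
rules may contain items $B^{n,m}$, where $B$ is a nonterminal that does
not derive $\eps$. We require it to become an LL(1) grammar when each
item is expanded to $n$ copies of $B$ followed by $B^{[m-n]}$. Here
$B^{[0]}$ is the empty string, and $B^{[j]}\to\eps\mid B\,B^{[j-1]}$
for $1\le j\le\infty$.

\begin{theorem}\label{main}
Language equivalence is decidable in deterministic polynomial time for
\begin{enumerate}
\item[(a)] strongly deterministic regular expressions with counting, and
\item[(b)] LL(1) grammars with counting.
\end{enumerate}
In both cases the alphabet is part of the input and the bounds are in
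binary.
\end{theorem}

After a translation to a common model in Section~\ref{sec-systems}, the
proof has two steps.

\begin{itemize}
\item[$\bullet$] Call a counter value isolated if it is not slightly
  above one of the constants of the input. We show that if one of two
  equivalent configurations decrements a counter with an isolated
  value, then the other decrements a counter with the same value. It
  follows that long gaps between the constants can be shortened
  (Section~\ref{sec-shrink}).
\item[$\bullet$] Once the counters are small, we reduce equivalence to
  polynomially many equations between short products of power series
  (Section~\ref{sec-nocounters}). In place of unique factorization we
  use a canonical common right multiple of two such products.
\end{itemize}

Several ingredients have earlier sources. Removing a left factor by
differentiating with respect to an extremal word is done for languages
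in \cite{KH66} and for noncommutative polynomials in \cite{AJR15}.
Searching compressed words for a first mismatch comes from
\cite{HJM96,BCFR06}, and merging classes at each mismatch comes from
\cite{HK71}. Treating the unknown bottoms of two stacks by linear
equations is in the spirit of S\'enizergues \cite{Sen01}. Skew fields
were applied to equivalence of automata by Harju and Karhum\"aki
\cite{HK91}.

\section{Counting Systems}\label{sec-systems}

In this section we describe a model that contains both kinds of input.
Languages will be handled as elements of the ring of power series with
integer coefficients in the noncommuting variables $\Sigma$.

For a series $f$ and a word $u$, the \emph{left partial derivative}
$f_u$ is the series with coefficients $f_u(v)=f(uv)$. We write
$\eps(f)$ for the constant term and put $\fst(f)=\{a\in\Sigma: f_a\ne0\}$.
Order the words by length and then lexicographically. The \emph{leading
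  word} $w(f)$ of $f\ne0$ is the least word with a nonzero coefficient,
and $\ord f$ is its length; $\ord\,0=\infty$. We have $w(fg)=w(f)w(g)$,
so nonzero factors can be cancelled on either side. We will constantly
use the rules
\begin{equation}\label{eq-der}
(fg)_a=f_a\,g+\eps(f)\,g_a,\qquad\qquad
(fg)_u=f_u\,g\quad\textrm{if }|u|\le\ord f .
\end{equation}

\subsection{Stacks as power series}

Suppose we have a finite set of \emph{ordinary symbols}. Each of them,
$Z$, comes with a bit $\eps(Z)$, a set $\fst(Z)\subseteq\Sigma$, and a
\emph{right-hand side} $Z_a$ for each $a\in\fst(Z)$. A right-hand side
is a string of ordinary symbols and counters. A \emph{counter} is a
symbol $E^{[j]}$, where $E$ is ordinary, $\eps(E)=0$, and $j\ge1$ is
its \emph{value}. We let $E^{[0]}$ be the empty string and put
\[
\eps(E^{[j]})=1,\qquad \fst(E^{[j]})=\fst(E),\qquad
(E^{[j]})_a=E_a\,E^{[j-1]} .
\]

A \emph{stack} is a string of symbols, with its bottom at the right.
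The empty stack is written $1$. A stack is \emph{nullable} if
$\eps(Z)=1$ for all its symbols. Its \emph{top} $\tp(\alpha)$ is its
shortest non-nullable prefix, or the whole stack if it is nullable. If
$\alpha=\alpha'ZO$, where $\alpha'$ is nullable and $a\in\fst(Z)$, then
this occurrence of $Z$ can \emph{read} $a$, and the stack moves to
$Z_aO$. The language of $\alpha$ consists of the words that can take it
to a nullable stack. We call $\alpha$ \emph{legal} if in every stack
reachable from $\alpha$, including $\alpha$ itself, each letter has at
most one reader.

\begin{definition}
These data form a \emph{counting system} if every ordinary symbol is
legal and has a nonempty language, and $EE$ is legal for every $E$ that
occurs in a counter. Two ordinary symbols $S_1,S_2$ are designated as
start symbols. Counter values are written in binary.
\end{definition}

The equations $Z=\eps(Z)+\sum_{a\in\fst(Z)}aZ_a$ determine a series for
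each symbol, and a stack denotes the product of its symbols. For
instance, $E^{[j]}=1+E+\dots+E^j$. By (\ref{eq-der}), the derivative
$\alpha_a$ of a legal stack is the stack reached on $a$, or $0$ if $a$
cannot be read. Hence a legal stack denotes the characteristic series
of its language. \emph{From now on, equality of stacks means equality
of these series.} Our task is to decide whether $S_1=S_2$.

Put $\nm\alpha=\ord\,\alpha$. For legal $\alpha$ and
$0\le n\le\nm\alpha$, let $\alpha\at n$ be the stack reached on the
first $n$ letters of $w(\alpha)$. The \emph{residual}
$\res(\alpha)=\alpha\at{\nm\alpha}$ is nullable. A move by a nullable
symbol cannot lower $\nm\alpha$, so only non-nullable symbols move
along the leading word.

Factors of a legal stack are legal. For a prefix this is clear. A
suffix $\alpha_2$ of $\alpha_1\alpha_2$ inherits legality from the
reachable stack $\res(\alpha_1)\alpha_2$. We say that a series $\gamma$
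\emph{follows} a legal stack $\alpha$ if
$\fst(\gamma)\cap\fst(\eta)=\emptyset$ for every nullable $\eta$
reachable from $\alpha$. In that case $\gamma$ follows every stack
reachable from $\alpha$, and if $\alpha$ is split as
$\alpha_1\alpha_2$, then $\alpha_2\gamma$ follows $\alpha_1$. The
series $1$ follows every legal stack.

\subsection{From expressions to counting systems}

Recall that a grammar without useless symbols is LL(1) if two leftmost
derivations that agree up to a sentential form $uA\alpha$, and then use
different rules for $A$, never continue $u$ by the same letter and
never both end with the word $u$.

\begin{lemma}\label{lem-expr}
A strongly deterministic expression can be converted in polynomial time
to an equivalent LL(1) grammar with counting.
\end{lemma}

\begin{proof}
For each occurrence $r$ of a subexpression take a nonterminal $P_r$,
which will generate $L(r)\setminus\{\eps\}$. If $\eps\in L(r)$, add a
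nonterminal $Q_r\to\eps\mid P_r$; otherwise let $Q_r$ stand for $P_r$.
The other rules are
\[
P_a\to a,\qquad P_{r+t}\to P_r\mid P_t,\qquad P_{rt}\to P_rQ_t,\qquad
P_{r^{n,m}}\to P_r\,P_r^{\max(n-1,0),\,m-1},
\]
together with $P_{rt}\to P_t$ when $\eps\in L(r)$. The item in the last
displayed rule is omitted if $m=1$. Start from $Q_r$ for the whole
expression $r$, and delete useless symbols. Enclosing each iteration in
brackets turns a derivation into a valid annotated word.

Consider two leftmost derivations that diverge at a nonterminal $A$. At
most one alternative of any nonterminal derives $\eps$, so they cannot
both end there. Suppose that their annotated words continue from this
point with $g\,a_i$ and $g'a_j$. If $A$ is $P_{r+t}$ or $P_{rt}$, the
two letters lie in different operands, so $i\ne j$. Otherwise $A$ is
some $Q_t$ or $P_t^{[k]}$, and we may assume that the first derivation
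erases it while the second enters $t$. Then $a_j$ lies in $t$ and $g'$
has only opening brackets. In the first derivation either $a_i$ lies
outside $t$, or an enclosing iteration is closed before $t$ is entered
again. Hence $(g,i)\ne(g',j)$, contrary to strong determinism.
\end{proof}

\begin{lemma}\label{lem-gram}
From two LL(1) grammars with counting, with nonempty languages, we can
compute in polynomial time a counting system whose start symbols have
these languages.
\end{lemma}

\begin{proof}
Delete useless symbols and make the two sets of nonterminals disjoint.
In an item $B^{n,m}$, generate the $n$ copies of $B$ by $O(\log n)$
doubling rules. Keep $B^{[m-n]}$ as a counter if $2\le m-n<\infty$, and
give it an ordinary nonterminal if $m-n$ is $1$ or $\infty$. The
ordinary symbols are the nonterminals and the terminals.

If $u\alpha$ is a left sentential form, then by the LL(1) property
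there is at most one leftmost derivation from $\alpha$ up to the first
appearance of a given letter $a$ at the left end. In particular, for a
symbol $Z$ that derives a word beginning with $a$ there is a unique
such derivation $Z\Rightarrow^*aZ_a$. This defines the right-hand
sides. No nonterminal repeats on the path from $Z$ to $a$ in the
derivation tree, since a repetition could be iterated. Each counter on
this path is followed by an ordinary symbol. Thus $Z_a$ has polynomial
length. It is found using only the sets of nullable symbols and of
first letters, which do not depend on the counter values.

Moves of a stack are sequences of leftmost derivation steps. So every
such $\alpha$ is legal, and so are its factors. These include all
ordinary symbols and, for each counter $B^{[j]}$ that we kept, the
stack $B\,B^{[j-1]}$ with $j\ge2$. As $B$ is legal and
$\fst(B^{[j-1]})=\fst(B)$, the stack $BB$ is legal too.
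\end{proof}

\section{Shrinking the Counters}\label{sec-shrink}

Our aim in this section is to make all counter values polynomially
small. Let $s$ be the number of ordinary symbols. Let $\K$ consist of
$0$ and of the counter values that occur in right-hand sides of
ordinary symbols.

\begin{definition}
A value $j$ is \emph{isolated} if it lies in none of the intervals
$[K,K+s]$ with $K\in\K$.
\end{definition}

An isolated value is at least $2$. The next lemma is the main
observation of this section.

\begin{lemma}\label{lem-sync}
Let $\alpha=\beta$ be legal stacks. Suppose that $a$ is read in
$\alpha$ by a counter $E^{[j]}$, where $j$ is isolated. Then $a$ is
read in $\beta$ by a counter $F^{[j]}$ with the same value. Moreover,
$\nm{E_a}=\nm{F_a}$ and $\fst(E)=\fst(F)$.
\end{lemma}

\begin{proof}
Put $n=\nm{E_a}$. First consider any two equal legal stacks in which
$a$ is read by $E^{[i]}$ and by a symbol $Z$, respectively. Let $O$ and
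$O'$ be the parts below these readers. The two stacks have order
$\nm O\ge\nm{O'}$, and $E_aE^{[i-1]}O=Z_aO'$. Hence $\nm{Z_a}\ge n$. If
$Z$ is a counter, then $\nm{Z_a}=n$ by symmetry. Reading $n$ letters of
the common leading word gives
\begin{equation}\label{eq-round}
\res(E_a)\,E^{[i-1]}\,O=Z_a\at n\,O' .
\end{equation}
The left side can read $a$ exactly when $i\ge2$. Indeed,
$a\notin\fst(\res(E_a))$ because $EE$ is legal, and $a\notin\fst(O)$
because $E^{[i]}O$ is legal. On the right side, $a$ cannot be read
within $O'$. For then $Z_a\at n$ would be nullable and
$\nm{O'}=\nm O$. This makes $Z$ nullable, and $a$ would have had two
readers.

Therefore $Z_a\at n$ contains a reader of $a$ exactly when $i\ge2$.
Call this symbol $\mathrm{next}(Z)$. With $a$ and $n$ fixed, it depends
only on $Z$.

Now let $Z_1$ be the reader of $a$ in $\beta$. Applying
(\ref{eq-round}) repeatedly, we see that the sequence
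$Z_1,\ Z_2=\mathrm{next}(Z_1),\ldots$ has exactly $j$ terms. They are
distinct, since the sequence is finite. If $Z_r$ is a counter
$F^{[k]}$, the later terms are $F^{[k-1]},\ldots,F^{[1]}$, and so
$j=k+r-1$.

Suppose that $Z_1$ is ordinary. If all terms are ordinary, then
$j\le s$, which is impossible. Otherwise the first counter
$Z_r=F^{[k]}$ has $2\le r\le s+1$. It occurs in $(Z_{r-1})_a\at n$, a
stack obtained from $Z_{r-1}$ by moves of ordinary symbols only. Hence
$k\in\K$ and $j\in[k,k+s]$, which is also impossible. Thus
$Z_1=F^{[j]}$, and $\nm{F_a}=n$.

Every letter of $\fst(E)$ is therefore read in $\beta$ by a counter of
value $j$. Suppose that two of these letters have different readers,
and name them $a$ and $c$ so that the reader of $c$ is the lower one.
In (\ref{eq-round}), with $i=j$, the letter $c$ is read on the right by
a counter of value $j$ in $O'$, and on the left by $E^{[j-1]}$. This
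contradicts what we have just proved, with the two sides exchanged.
Hence $\fst(E)\subseteq\fst(F)$, and equality holds by symmetry.
\end{proof}

We will use the following way of running one more iteration on both
sides. Let $i\ge1$, $\nm{E_a}=\nm{F_a}$ and $c\in\fst(E)\cap\fst(F)$.
For legal stacks, reading the word $w(E_a)\,c$ shows that
\begin{equation}\label{eq-pump}
E_aE^{[i]}O=F_aF^{[i]}O'\quad\Longrightarrow\quad
E_cE^{[i-1]}O=F_cF^{[i-1]}O' .
\end{equation}

\begin{lemma}\label{lem-unique}
Let $E^{[j]}O$ and $F^{[j]}O'$ be suffixes of different lengths of one
legal stack, with $j\ge2$. Then $(E^{[j]}O)_a\ne(F^{[j]}O')_a$ for
every $a\in\fst(E)\cap\fst(F)$.
\end{lemma}

\begin{proof}
We may assume that $O$ has the form $\sigma F^{[j]}O'$. If the
derivatives were equal, cancelling $O'$ would give
$E_aE^{[j-1]}\sigma F^{[j]}=F_aF^{[j-1]}$. After the common leading
word, the letter $a$ is read by the bottom counter on each side. Hence
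$F_aF^{[j-1]}=F_aF^{[j-2]}$. But $F^{[j-1]}-F^{[j-2]}=F^{j-1}\ne0$.
\end{proof}

\begin{lemma}\label{lem-gap}
Let $\HH$ be a counting system in which two consecutive elements $K<K'$
of $\K$ satisfy $K'-K\ge s+4$. Obtain $\G$ by subtracting $1$ from all
values that are at least $K'$ in the right-hand sides of ordinary
symbols. Then $\G$ is a counting system, and $S_1=S_2$ holds in $\G$ if
and only if it holds in $\HH$.
\end{lemma}

\begin{proof}
Put $\theta=K+s+1$. The value $\theta+2$ is isolated in $\HH$, and the
values $\theta$ and $\theta+1$ are isolated in $\G$. Rename the values
of $\HH$, writing $\theta^*$ for $\theta+1$ and $j-1$ for each
$j\ge\theta+2$. The two systems now have the same rules, except that a
counter passes through the values
\[
\theta+1,\ \theta^*,\ \theta\quad\textrm{in }\HH,
\qquad\qquad \theta+1,\ \theta\quad\textrm{in }\G .
\]
Let $\pi$ erase the stars from a stack. It preserves nullability and
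the readers of each letter. A move of $\G$ from $\pi(\alpha)$ can be
imitated from $\alpha$ in $\HH$, by running one extra iteration if the
reader has value $\theta+1$ or $\theta^*$. Thus $\pi$ maps legal stacks
of $\HH$ to legal stacks of $\G$. Nonemptiness does not depend on the
values, so $\G$ is a counting system.

\medskip\noindent\emph{From $\HH$ to $\G$.} Suppose that $S_1=S_2$ in
$\HH$. We claim that the stacks $\alpha,\beta$ reached in $\G$ on a
common input are legal and equal in $\HH$. They then agree on
nullability and on the letters they can read, which gives $S_1=S_2$ in
$\G$.

Consider a further letter $a$. By Lemma~\ref{lem-sync} in $\HH$, either
both readers have the renamed value $\theta+1$ or neither has. In the
second case both systems make the same moves. In the first case the
moves of $\HH$, followed by the extra iteration (\ref{eq-pump}), lead
to the stacks that $\G$ reaches on $a$. This proves the claim.

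\medskip\noindent\emph{From $\G$ to $\HH$.} Suppose that $S_1=S_2$ in
$\G$. Let $\alpha,\beta$ be the stacks reached in $\HH$ on a common
input. All equations below are in $\G$. Consider an occurrence of
$E^{[\theta]}$ in $\pi(\alpha)$ with $O$ below it, and an occurrence of
$F^{[\theta]}$ in $\pi(\beta)$ with $O'$ below it. Call them
\emph{twins} if
\[
E_cE^{[\theta-1]}O=F_cF^{[\theta-1]}O'
\]
for some $c\in\fst(E)\cap\fst(F)$. Call them \emph{full twins} if
$\fst(E)=\fst(F)$ and this holds for every such $c$. By
Lemma~\ref{lem-unique}, full twins have no other twins. We prove by
induction on the input that
\begin{enumerate}
\item[(i)] $\pi(\alpha)=\pi(\beta)$, and
\item[(ii)] if one of two twins is starred in $\alpha$ or $\beta$, then
  both are, $\fst(E)=\fst(F)$, and
  $E_cE^{[\theta]}O=F_cF^{[\theta]}O'$ for all $c\in\fst(E)$.
\end{enumerate}
Statement (i) gives $S_1=S_2$ in $\HH$, as before.

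Both statements hold for the empty input. For a further letter $a$,
Lemma~\ref{lem-sync} applied to $\pi(\alpha)=\pi(\beta)$ leaves three
cases.

\begin{itemize}
\item[$\bullet$] \emph{Both readers have value $\theta+1$.} They become
  starred, and the new stacks have images $\pi(\alpha)_a=\pi(\beta)_a$.
  By Lemma~\ref{lem-sync} the two counters have the same first letters,
  so differentiating (i) by these letters gives the equations in (ii)
  for them. By (\ref{eq-pump}) they are full twins.
\item[$\bullet$] \emph{Both readers have value $\theta$ in the images.}
  By Lemma~\ref{lem-sync} they are full twins, so both are starred or
  neither is. If neither is, the two systems make the same moves. If
  both are, they stay in place and lose their stars. The equation in
  (ii) for $c=a$ is then statement (i) for the new stacks.
\item[$\bullet$] \emph{Neither reader has value $\theta$ or $\theta+1$
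  in the images.} The two systems make the same moves.
\end{itemize}

So (i) is preserved. No ordinary right-hand side contains the value
$\theta$ or $\theta^*$. Hence a counter of value $\theta$ in a new
image is either one of the two full twins just discussed, or an old
occurrence whose star and lower part have not changed. The full twins
satisfy (ii) and have no other twins. Pairs of old occurrences satisfy
(ii) by induction.
\end{proof}

\begin{theorem}\label{thm-shrink}
A counting system can be transformed in polynomial time into a counting
system without counters, in such a way that $S_1=S_2$ holds in one if
and only if it holds in the other.
\end{theorem}

\begin{proof}
Replace each gap $g$ between consecutive elements of $\K$ by
$\min(g,s+3)$. The new values are computed directly, and repeated use
of Lemma~\ref{lem-gap} shows that the answer is unchanged. All values
are now at most $(s+3)|\K|$. So only polynomially many counters can
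arise from the right-hand sides, and we declare them to be ordinary
symbols.
\end{proof}

\section{Systems without Counters}\label{sec-nocounters}

The system produced above may still have exponentially many reachable
stacks, or infinitely many if it comes from a recursive grammar. It has
nullable symbols, so the algorithms for simple grammars do not apply.
In this section we prove the following.

\begin{theorem}\label{thm-nocounters}
For a counting system without counters, $S_1=S_2$ is decidable in
polynomial time.
\end{theorem}

Every stack in this section is a factor of a stack reachable from a
single symbol. In particular, it is legal.

\subsection{Stacks of small width}

A stack that equals its own top, as a string, will simply be called a
\emph{top}. A non-nullable top is a \emph{block}. Write a stack as
$N_0A_1N_1\cdots A_kN_k$, where the $A_i$ are non-nullable symbols and
the $N_i$ are nullable stacks. The \emph{blocks of} this stack are
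\[
B_1=N_0A_1,\qquad B_i=\res(A_{i-1})N_{i-1}A_i\quad(2\le i\le k).
\]
They are the tops seen, along the leading word, just before the $A_i$
move. If $k\ge1$, the residual of the stack is $\res(A_k)N_k$.

Let $t(\alpha)$ be the sequence of the tops of $\alpha\at i$ for
$0\le i<\nm\alpha$, viewed as a word whose letters are blocks. Then
\begin{equation}\label{eq-slp}
t(\alpha)=B_1\,t(A_1\at1)\;B_2\,t(A_2\at1)\cdots B_k\,t(A_k\at1).
\end{equation}
Each $A\at1$ is a right-hand side, and its symbols have smaller order
than $A$. So (\ref{eq-slp}) is a straight-line program of polynomial
size for $t(\alpha)$.

The orders of the symbols have polynomially many bits and are computed
by the usual shortest-derivation algorithm. The stack $A\at n$ is a
concatenation of suffixes of right-hand sides $A'\at1$, for symbols
$A'$ of strictly decreasing order. Hence $\alpha\at n$ has polynomial
length and can be computed in polynomial time from $\alpha$ and the
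binary number $n$.

\begin{definition}
A \emph{piece} is a factor of a block or of the residual of either a
single symbol or a right-hand side. The \emph{width} of a stack is the
least $m\ge1$ such that each of its blocks, and its residual, is a
concatenation of at most $m$ pieces.
\end{definition}

There are polynomially many pieces. Symbols and right-hand sides have
width $1$. A top made of at most $m$ pieces has width at most $m$, for
$m\ge1$.

\begin{lemma}\label{lem-width}
Let $\alpha$ have width $m$. Then each $\alpha\at n$ has width at most
$m$, and each nonzero $\alpha_a$ has width at most $m+1$. If $\alpha$
is a block and $n\ge1$, then $\alpha\at n$ has width $1$.
\end{lemma}

\begin{proof}
The blocks of $\alpha\at n$ occur in $t(\alpha)$, so by (\ref{eq-slp})
they are blocks of $\alpha$ or of right-hand sides. Its residual is
that of $\alpha$. If $\alpha$ is a block ending in $A$ and $n\ge1$,
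then $\alpha\at n$ is the stack $(A\at1)\at{n-1}$, which has width $1$.

Write $\alpha_a$ as $Z_aO$, where $Z$ is the reader of $a$. Among the
blocks and the residual of $Z_aO$, only $\res(Z_a)\,\tp(O)$ is not
inherited from $Z_a$ or from $\alpha$. Here $\res(Z_a)$ is a piece, and
$\tp(O)$ is a suffix of a block or of the residual of $\alpha$.
\end{proof}

\subsection{Canonical tails}

Let $(\alpha,\beta)$ be a pair of stacks and
$n=\min(\nm\alpha,\nm\beta)$. Its \emph{residual pair} is
$(N,M)=(\alpha\at n,\beta\at n)$. At least one of $N,M$ is nullable.
The \emph{tails} of $(\alpha,\beta)$ are the unique series $X,Y$ with
\begin{equation}\label{eq-tails}
\begin{split}
X&=\eps(M)+\eps(N)\sum_{a\in\fst(M)\setminus\fst(N)}a\,M_aY,\\
Y&=\eps(N)+\eps(M)\sum_{a\in\fst(N)\setminus\fst(M)}a\,N_aX .
\end{split}
\end{equation}
The \emph{defect} of the pair is
\[
\Delta(\alpha,\beta)=\alpha X-\beta Y .
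\]
The tails have nonnegative coefficients and disjoint sets of first
letters. If $\nm\alpha\le\nm\beta$, then $\eps(Y)=1$ and
$\ord X\ge\nm M$, so $\ord(\alpha X)\ge\ord(\beta Y)=\nm\beta$.

For the pair $(1+d,\,1+b)$ of the introduction, the tails are $B$ and
$D$. The algorithm never adds tails to the system as new symbols. They
serve to express what is required of the unknown lower parts of two
stacks.

\begin{lemma}\label{lem-glue}
Let $(\alpha,\beta)$ have residual pair $(N,M)$ and tails $X,Y$. Let
$0\le\ell\le\infty$, and let $\gamma,\delta$ be series such that
\begin{enumerate}
\item[(a)] $\eps(N\gamma)=\eps(M\delta)$;
\item[(b)] $\fst(N)\cap\fst(\gamma)=\emptyset$ if $N$ is nullable, and
  $\fst(M)\cap\fst(\delta)=\emptyset$ if $M$ is nullable;
\item[(c)] $\ord\big((N\gamma)_a-(M\delta)_a\big)\ge\ell-1$ for every
  letter $a\notin\fst(N)\cap\fst(M)$.
\end{enumerate}
Then there is a series $T$ such that $\gamma-XT$ and $\delta-YT$ have
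order at least $\ell$. Consequently
$\ord(\alpha\gamma-\beta\delta)\ge\min(\ell,\,\ord\,\Delta(\alpha,\beta))$.
\end{lemma}

\begin{proof}
Write $\equiv$ for equality up to terms of order at least $\ell$. By
symmetry assume that $N$ is nullable. Then $\gamma_a=0$ for
$a\in\fst(N)$, and $(N\gamma)_a=\gamma_a$ for all other letters.

If $M$ is not nullable, then $Y=1$ and $\eps(\gamma)=0$, and (c) gives
$\gamma\equiv X\delta$. We take $T=\delta$.

If $M$ is nullable, let $T=\eps(\gamma)+\sum a\gamma_a$, summed over
the letters outside $\fst(N)\cup\fst(M)$. The hypotheses give
\[
\gamma\equiv T+\sum_{a\in\fst(M)\setminus\fst(N)}aM_a\delta,\qquad
\delta\equiv T+\sum_{a\in\fst(N)\setminus\fst(M)}aN_a\gamma .
\]
The pair $(XT,YT)$ satisfies these equations exactly. Induction on the
length of words gives $\gamma\equiv XT$ and $\delta\equiv YT$.

In both cases $\alpha\gamma-\beta\delta\equiv\Delta(\alpha,\beta)\,T$.
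\end{proof}

\begin{definition}
The pair $(\alpha,\beta)$ is \emph{compatible} if
$\alpha\gamma=\beta\delta$ for some nonzero series $\gamma$ and
$\delta$ that follow $\alpha$ and $\beta$, respectively.
\end{definition}

\begin{lemma}\label{lem-compat}
Let $(\alpha,\beta)$ be compatible, as witnessed by $\gamma,\delta$.
\begin{enumerate}
\item[(a)] For $i\le\min(\nm\alpha,\nm\beta)$ we have
  $\alpha\at i\,\gamma=\beta\at i\,\delta$, and the tops of
  $\alpha\at i$ and $\beta\at i$ form a compatible pair.
\item[(b)] The tails $X,Y$ are nonzero, they follow $\alpha$ and
  $\beta$ respectively, and $\Delta(\alpha,\beta)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $w(\alpha)w(\gamma)=w(\beta)w(\delta)$, the words $w(\alpha)$ and
$w(\beta)$ have the same first $i$ letters. Differentiating by this
prefix gives the equation in (a). The part of $\alpha\at i$ below its
top, multiplied by $\gamma$, follows that top, and likewise for
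$\beta\at i$. This proves (a).

In particular $N\gamma=M\delta$. Lemma~\ref{lem-glue} with
$\ell=\infty$ gives $\gamma=XT$ and $\delta=YT$. So $X,Y,T$ are
nonzero, and cancelling $T$ gives $\alpha X=\beta Y$. If $a\in\fst(X)$,
then $N$ is nullable and $a\in\fst(M)\setminus\fst(N)$, whence
$\gamma_a=M_a\delta\ne0$. Thus $\fst(X)\subseteq\fst(\gamma)$, and $X$
follows $\alpha$. The argument for $Y$ is the same.
\end{proof}

\subsection{Comparing two stacks along the leading word}

The procedures below perform \emph{checks} and \emph{output} pairs of
tops. They stop at the first failed check. The checks and outputs of a
procedure include those of the procedures it calls.

\medskip\noindent$\Split(\alpha,\beta)$. Let
$n=\min(\nm\alpha,\nm\beta)$. Start with the partition of the blocks
occurring in $t(\alpha)$ and $t(\beta)$ into singletons. While there is
a position among the first $n$ at which $t(\alpha)$ and $t(\beta)$ have
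blocks $B,B'$ from different classes, take the first such position,
output $(B,B')$, and merge the two classes. Finally, output
$(\tp(\alpha\at n),\tp(\beta\at n))$.

\medskip
There are polynomially many merges. Equality of words given by
straight-line programs is decidable in polynomial time
\cite{Pla94,HJM96}. So each position is found by replacing blocks with
their classes in (\ref{eq-slp}) and doing a binary search over
prefixes. Hence $\Split$ runs in polynomial time.

For the analysis we need to divide series. The series ring embeds in a
skew field to which $\ord$ extends as an integer-valued valuation:
$\ord(fg)=\ord f+\ord\,g$ and $\ord(f+g)\ge\min(\ord f,\ord\,g)$. One
can take the Malcev--Neumann series over the free group on $\Sigma$,
ordered first by exponent sum \cite{Neu49}.

\begin{lemma}\label{lem-split}
If $(\alpha,\beta)$ is compatible, then so is every output of
$\Split(\alpha,\beta)$. If all outputs have defects of order at least
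$\ell$, then so does $(\alpha,\beta)$.
\end{lemma}

\begin{proof}
The first statement is Lemma~\ref{lem-compat}(a). For the second,
assume that $n=\nm\alpha\le\nm\beta=h$, and let $X,Y$ be the tails. If
$\ell\le h$ there is nothing to prove, so let $q=\ell-h\ge1$. For
nonzero elements of the skew field, write $f\approx g$ if
$\ord(f-g)\ge\ord f+q$. This is a congruence of the multiplicative
group, because the elements $1+e$ with $\ord\,e\ge q$ form a normal
subgroup.

For a block $B$ put $\sigma(B)=B\cdot(B\at1)^{-1}$. Every stack $\eta$
with top $B$ satisfies $\eta=\sigma(B)\,\eta\at1$. Hence
\[
\alpha=UN,\qquad\beta=U'M,
\]
where $(N,M)$ is the residual pair and $U,U'$ are the products of the
values of $\sigma$ over the first $n$ letters of $t(\alpha)$ and
$t(\beta)$.

Let $(B,B')$ be output at a merge, and let $X',Y'$ be its tails. One of
$BX'$ and $B'Y'$ has order exactly $\max(\nm B,\nm{B'})\le h$. Their
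difference has order at least $h+q$, so $BX'\approx B'Y'$. In
particular they have the same leading word. Differentiating by its
first letter gives $B\at1X'\approx B'\at1Y'$, and dividing gives
$\sigma(B)\approx\sigma(B')$. Thus $\sigma$ is constant modulo
$\approx$ on each final class, and $U\approx U'$.

Next, $\ord(NX-MY)\ge\ell$. If $M$ is nullable, this series is the
defect of the last output. Otherwise write $M$ as $\tp(M)\,O$; by
(\ref{eq-tails}) the series is the defect of the last output multiplied
by $O$. Finally,
\[
\Delta(\alpha,\beta)=U(NX-MY)+(U-U')MY,
\]
and the second term has order at least $(n+q)+(h-n)=\ell$.
\end{proof}

We use two procedures for exact equations. The first is meant for
$\alpha=\beta$.

\medskip\noindent$\Same(\alpha,\beta)$. Check that $\nm\alpha=\nm\beta$
and $\fst(\res(\alpha))=\fst(\res(\beta))$. Call $\Split(\alpha,\beta)$.

\medskip
The second is meant for $\eta_a=Q_a$, where $\eta$ is a top made of at
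most three pieces, $Q$ has width $1$, and $a\in\fst(\eta)\cap\fst(Q)$.
The stack $\eta_a$ may have width $4$, so we first cut off a piece.

\medskip\noindent$\Equal(\eta,Q,a)$. Write $\eta$ as $\eta_1\eta_2$,
where $\eta_2$ is a nonempty piece and $\eta_1$ is made of at most two
pieces. Put $(W,V)=((\eta_1)_a,\eta_2)$ if $a\in\fst(\eta_1)$, and
$(W,V)=((\eta_2)_a,1)$ otherwise. Thus $\eta_a=WV$. Let $(N,M)$ be the
residual pair of $(W,Q_a)$. Check that $\nm{WV}=\nm{Q_a}$ and
$\fst(NV)=\fst(M)$. Call $\Split(W,Q_a)$, and call $\Same(V_c,M_c)$ for
each $c\in\fst(V)$.

\medskip
By Lemma~\ref{lem-width}, the stacks $W,Q_a,V_c,M_c$ have widths at
most $3,2,2,3$, respectively.

\begin{lemma}\label{lem-equal}
Let $f=g$ be the equation for which a call of $\Same$ or $\Equal$ is
meant. If $f=g$ holds, then all checks pass and all outputs are
compatible. If all checks pass and all outputs have defects of order at
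least $\ell$, then $\ord(f-g)\ge\ell$.
\end{lemma}

\begin{proof}
If $\alpha=\beta$, the checks of $\Same$ pass and the pair is
compatible. Whenever these checks pass, both tails are $1$ and
$\Delta(\alpha,\beta)=\alpha-\beta$. So the assertions for $\Same$
follow from Lemma~\ref{lem-split}.

Suppose that $WV=Q_a$. As $V$ follows $W$, the pair $(W,Q_a)$ is
compatible and $NV=M$, where $N=\res(W)$. Hence the checks of $\Equal$
pass and $V_c=M_c$ for $c\in\fst(V)$. This gives the first assertion.

For the second, apply Lemma~\ref{lem-glue} to $(W,Q_a)$ with $\gamma=V$
and $\delta=1$. Condition (a) follows from the check on orders, and (b)
from the legality of $NV$. In (c), the letters of $\fst(V)$ are covered
by the calls of $\Same$. For the other letters outside $\fst(N)$, both
derivatives are zero.
\end{proof}

\subsection{Reading one letter}

A \emph{node} is a pair of tops, each made of at most three pieces.
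There are polynomially many nodes. When $\Split$ is applied to stacks
of width at most $3$, its outputs are nodes by Lemma~\ref{lem-width}.

We say that two series \emph{match} if they have the same order and the
same set of first letters. For a stack multiplied by a tail, both of
these are easily computed from (\ref{eq-tails}), since no coefficients
cancel. Note that such a product has constant term $0$ or $1$.

\medskip\noindent$\Expand(\alpha,\beta)$, for a node with residual pair
$(N,M)$ and tails $X,Y$.
\begin{enumerate}
\item Check that $\alpha X$ and $\beta Y$ match.
\item For each $b\in\fst(\alpha)\cap\fst(\beta)$ do the following.
  Write $\alpha$ as $\alpha'ZO$ and $\beta$ as $\beta'Z'O'$, where $Z$
  and $Z'$ are the readers of $b$. Put $\gamma=OX$ and $\delta=O'Y$,
  and let $(P,Q)$ be the residual pair of $(Z_b,Z'_b)$.
\begin{enumerate}
\item Check that $P\gamma$ and $Q\delta$ match. Check that
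  $\fst(P)\cap\fst(\gamma)=\emptyset$ if $P$ is nullable, and that
  $\fst(Q)\cap\fst(\delta)=\emptyset$ if $Q$ is nullable. Call
  $\Split(Z_b,Z'_b)$.
\item For each $a\in\fst(Q)\setminus\fst(P)$, call
  $\Equal(\beta'Z',Q,a)$ if $Z$ is nullable, and $\Same(M_a,Q_a)$
  otherwise.
\item For each $a\in\fst(P)\setminus\fst(Q)$, call
  $\Equal(\alpha'Z,P,a)$ if $Z'$ is nullable, and $\Same(N_a,P_a)$
  otherwise.
\end{enumerate}
\end{enumerate}

The purpose of steps 2(b) and 2(c) is to keep the stacks short. A
letter that is newly offered on one side, but is read in the old part
of the other side, yields an equation with a common right factor. That
factor can be cancelled. The following claim makes this precise and
also shows that the calls are well defined.

\begin{claim}\label{clm}
Let $\Delta=\Delta(\alpha,\beta)$, and suppose that the check in step 1
passes. Then $\eps(\Delta)=0$, and $\Delta_b=0$ for
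$b\notin\fst(\alpha)\cap\fst(\beta)$. For each other letter $b$ we have
$\Delta_b=Z_b\gamma-Z'_b\delta$. If the checks in step 2(a) pass for
$b$, then the series $e(a)=(P\gamma)_a-(Q\delta)_a$ satisfy the
following.
\begin{enumerate}
\item[(i)] Let $a\in\fst(Q)\setminus\fst(P)$. If $Z$ is nullable, then
  $a\in\fst(\beta'Z')$ and
  \[ e(a)=\big((\beta'Z')_a-Q_a\big)\delta+\Delta_a . \]
  Otherwise $\alpha$ and $\beta$ are both blocks, $a\in\fst(M)$, and
  $e(a)=(M_a-Q_a)\delta$.
\item[(ii)] The symmetric statement holds for
  $a\in\fst(P)\setminus\fst(Q)$.
\item[(iii)] If $a\notin\fst(P)\cup\fst(Q)$, then $e(a)$ is $0$ or
  $\Delta_a$.
\end{enumerate}
\end{claim}

\begin{proofof}{Claim~\ref{clm}}
Let $h$ be the common order of $\alpha X$ and $\beta Y$. It is finite,
since one of the tails has constant term $1$. Clearly $\eps(\Delta)=0$.

If $b\in\fst(\alpha)\setminus\fst(\beta)$, the check forces $\beta$ to
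be nullable. Then $(N,M)$ is $(\alpha,\beta)$, and
$(\beta Y)_b=Y_b=\alpha_bX=(\alpha X)_b$. The case
$b\in\fst(\beta)\setminus\fst(\alpha)$ is symmetric. A letter in
neither set is not a first letter of $\alpha X$ or $\beta Y$, because
$\fst(X)\cap\fst(Y)=\emptyset$.

Now fix $b\in\fst(\alpha)\cap\fst(\beta)$. There are two possibilities
for $Z$.
\begin{itemize}
\item[$\bullet$] If $Z$ is nullable, then $\ord\,\gamma=h$. Also
  $\fst(\alpha'Z)\cap\fst(\gamma)=\emptyset$, by legality and
  (\ref{eq-tails}). Hence $\gamma_a=(\alpha X)_a$ for
  $a\in\fst(\gamma)$.
\item[$\bullet$] If $Z$ is not nullable, it is the last symbol of the
  block $\alpha$. Then $\gamma=X$ and $\ord\,\gamma<h$.
\end{itemize}
The same holds for $Z'$, $\beta$ and $\delta$. In every case
$(\alpha X)_b=Z_b\gamma$ and $(\beta Y)_b=Z'_b\delta$.

For (i), since $P\gamma$ and $Q\delta$ match, $P$ is nullable and
$a\in\fst(\gamma)$. Thus $\ord\,\gamma=\nm Q+\ord\,\delta$ and
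$e(a)=\gamma_a-Q_a\delta$.

Suppose that $Z$ is nullable. Then
$a\in\fst(\alpha X)=\fst(\beta Y)$. If $a\notin\fst(\beta'Z')$, then
$Z'$ is nullable and $a\in\fst(\delta)$. This gives
$\ord\,\delta=h=\ord\,\gamma$, so $Q$ is nullable, and a check in step
2(a) is violated. Hence $a\in\fst(\beta'Z')$, and
\[
\gamma_a=(\alpha X)_a=(\beta Y)_a+\Delta_a=(\beta'Z')_a\,\delta+\Delta_a .
\]

Suppose instead that $Z$ is not nullable. Then
$\ord\,\delta\le\ord\,\gamma<h$, so $Z'$ is not nullable either. Thus
$\gamma=X$ and $\delta=Y$, and (\ref{eq-tails}) gives $a\in\fst(M)$ and
$\gamma_a=M_a\delta$. This proves (i), and (ii) is symmetric.

For (iii), if $a\notin\fst(P\gamma)=\fst(Q\delta)$, then $e(a)=0$.
Otherwise $P$ and $Q$ are nullable, $a\in\fst(\gamma)\cap\fst(\delta)$,
and $\ord\,\gamma=\ord\,\delta$. So $Z$ and $Z'$ are both nullable or
both non-nullable. The second case is excluded by
$\fst(X)\cap\fst(Y)=\emptyset$. In the first case
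$e(a)=\gamma_a-\delta_a=\Delta_a$.
\end{proofof}

\begin{lemma}\label{lem-expand}
The procedure $\Expand(\alpha,\beta)$ runs in polynomial time and
outputs only nodes.
\begin{enumerate}
\item[(a)] If $(\alpha,\beta)$ is compatible, then all checks pass and
  all outputs are compatible.
\item[(b)] If all checks pass, and $(\alpha,\beta)$ and all outputs
  have defects of order at least $\ell$, then
  $\ord\,\Delta(\alpha,\beta)\ge\ell+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stacks $Z_b,Z'_b,P,Q$ have width $1$. When $\Same$ is called in
step 2(b) or 2(c), both $\alpha$ and $\beta$ are blocks, so $N$ and $M$
have width $1$ by Lemma~\ref{lem-width}. Thus $\Split$ is only applied
to stacks of width at most $3$, and it outputs nodes. There are
polynomially many calls.

(a) By Lemma~\ref{lem-compat}(b) we have $\Delta=0$, and the tails
follow $\alpha$ and $\beta$. So step 1 passes and
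$Z_b\gamma=Z'_b\delta$, where $\gamma$ and $\delta$ are nonzero and
follow $Z_b$ and $Z'_b$. Hence $(Z_b,Z'_b)$ is compatible,
$P\gamma=Q\delta$, and the checks in step 2(a) pass. All the series
$e(a)$ are zero. Cancelling $\delta$ or $\gamma$ in Claim~\ref{clm}
shows that the equations behind the calls in steps 2(b) and 2(c) hold.
Now apply Lemmas~\ref{lem-split} and \ref{lem-equal}.

(b) Fix $b\in\fst(\alpha)\cap\fst(\beta)$. Every $\Delta_a$ has order
at least $\ell-1$. By Claim~\ref{clm} and Lemma~\ref{lem-equal}, so
does $e(a)$ for each $a\notin\fst(P)\cap\fst(Q)$. By
Lemma~\ref{lem-split}, $\Delta(Z_b,Z'_b)$ has order at least $\ell$.
The checks in step 2(a) supply the other hypotheses of
Lemma~\ref{lem-glue} for the pair $(Z_b,Z'_b)$. Therefore
\[
\ord\,\Delta_b=\ord(Z_b\gamma-Z'_b\delta)\ge\ell .
\]
The constant term of $\Delta$ and its derivatives by all other letters
are zero. Hence $\ord\,\Delta\ge\ell+1$.
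\end{proof}

\subsection{The algorithm}

\begin{proofof}{Theorem~\ref{thm-nocounters}}
Call $\Same(S_1,S_2)$. Then call $\Expand$ once on each node that has
been output, until no new nodes appear. Reject if any check fails, and
accept otherwise. There are polynomially many nodes, so this takes
polynomial time.

If $S_1=S_2$, then by Lemmas~\ref{lem-equal} and \ref{lem-expand}(a)
every node encountered is compatible and every check passes.

Conversely, suppose that the algorithm accepts. The defects of all
nodes encountered have order at least $0$. If they all have order at
least $\ell$, then by Lemma~\ref{lem-expand}(b) they all have order at
least $\ell+1$. So they are all zero, and Lemma~\ref{lem-equal} gives
$S_1=S_2$.
\end{proofof}

\begin{proofof}{Theorem~\ref{main}}
Lemma~\ref{lem-expr} reduces part (a) to part (b). For part (b), first
test the two languages for emptiness. If both are nonempty, build a
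counting system by Lemma~\ref{lem-gram}, remove its counters by
Theorem~\ref{thm-shrink}, and apply Theorem~\ref{thm-nocounters}.
\end{proofof}

\begin{remark}
Part (b) also decides in polynomial time whether two document type
definitions with strongly deterministic content models, counting
allowed, accept the same documents. Apply Lemma~\ref{lem-expr} to each
content model. Then replace each element name by a nonterminal that
generates its opening tag, its content and its closing tag. The next
tag determines the next element name or the end of the content, so the
result is an LL(1) grammar with counting.
\end{remark}

\section{Concluding Remarks and Open Problems}\label{sec-conc}

Our algorithm does not cover weakly deterministic expressions, which
form the larger class permitted by XML Schema. In such an expression
one input word can lead to many assignments of values to the counters,
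so a derivative is no longer a single stack. Both steps of our proof
depend on having a single stack. Is equivalence still in polynomial
time for that class?

The method is also specific to equivalence. We repeatedly cancel
nonzero factors from equations between power series, and this has no
counterpart for inclusion of languages.

Finally, we have not tried to optimize the running time. With $p$
pieces our bound on the number of nodes is of order $p^6$. It would be
useful to have an algorithm with a small exponent that can be applied
to large schemas.

\end{document}
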